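\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rmrk}{Remark}[section]
\newenvironment{prf}{\noindent{\em Proof:}}{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1}.}

\begin{document}

\title{\bf Stretched Exponential Growth for the 2D Boussinesq Equations without Diffusivity in a Bounded Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the growth of the temperature gradient for the 2D viscous Boussinesq equations with zero diffusivity and the no-slip condition. For data in $V\times H^1$ we bound $\|\nabla\theta(t)\|_2$ by $C\exp(Ct^{3/4}\log^{1/4}t)$, without the logarithm if $\theta_0$ is bounded. This improves the bounds $Ce^{Ct^2}$ of Ju and $C_\eps e^{\eps t}$ of Kukavica, Massatt and Ziane, and answers a question of the latter authors. We also prove that a stretched exponential is unavoidable: in every smooth bounded domain and for every large $T$, there are arbitrarily small data with $\|\nabla\theta(T)\|_2\ge\exp(T^\beta)$, where $\beta>0$ is absolute. In a periodic channel, the optimal exponent for the amplification of $\|\nabla\theta\|_2$ by bounded data lies between $1/2$ and $3/4$.

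\medskip
{\bf Keywords:} two dimensional Boussinesq equations, zero diffusivity, long time behavior, small scale formation.
\end{abstract}

\section{Introduction}

Let $\Omega$ be a smooth bounded domain in $\R^2$ or the periodic channel $\T\times(-1,1)$, where $\T=\R/\mathbb Z$. We consider the system
\begin{gather}
u_t-\Delta u+u\cdot\nabla u+\nabla p=\theta e_2,\qquad \nabla\cdot u=0,\label{e:u}\\
\theta_t+u\cdot\nabla\theta=0,\label{e:t}\\
u|_{\p\Omega}=0,\qquad (u,\theta)|_{t=0}=(u_0,\theta_0),\label{e:bc}
\end{gather}
for the velocity $u$, pressure $p$ and temperature $\theta$ of a viscous fluid without thermal diffusion. Here $e_2=(0,1)$; other notations are given in Section~\ref{s:pre}.

Global regularity in $D(A)\times H^1$ is due to Hu, Kukavica and Ziane \cite{HKZ}. Ju \cite{Ju} proved that $\|Au(t)\|_2$ stays bounded and that $\|\nabla\theta(t)\|_2\le Ce^{Ct^2}$. Kukavica and Wang \cite{KW} lowered the second bound to $Ce^{Ct}$. Kukavica, Massatt and Ziane \cite{KMZ} obtained $C_\eps e^{\eps t}$ for every $\eps>0$; see also \cite{AKZ,AJ}. To our knowledge this is the best previous bound in a bounded domain. It is asked in \cite{KMZ} whether a bound $e^{Ct^\alpha}$ with $\alpha<1$ holds.

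The known lower bounds are algebraic. For a class of symmetric data on $\T^2$, Kiselev, Park and Yao \cite{KPY} showed that $t^{-1/6}\|\nabla\theta(t)\|_2$ is unbounded. In that setting they also gave an upper bound $\exp(Ct^\alpha)$ with some $\alpha<1$, leaving the fastest growth somewhere between algebraic and subexponential. Algebraic growth for interfaces in Stokes flow is proved in \cite{GGHSY}.

In this article we show that the worst growth over a ball of data is stretched exponential. If
\[ \mathcal G(T):=\sup\big\{\|\nabla\theta(T)\|_2\ :\ \|u_0\|_V+\|\theta_0\|_{H^1}\le1\big\}, \]
then in every smooth bounded domain, for all large $T$,
\begin{equation}\label{e:main}
T^{\beta}\le\log\mathcal G(T)\le C\,T^{3/4}\log^{1/4}T,
\end{equation}
with an absolute constant $\beta>0$.

The upper bound is our first main result, Theorem~\ref{t:up}, and answers the question of \cite{KMZ}. It combines the finiteness of the total dissipation, observed in \cite{DWZZ,KMZ}, with the estimate of $u_t$ from \cite{Ju} and a scale invariant estimate for the Stokes system. Interpolating against the dissipation is also the idea behind the upper bound on $\T^2$ in \cite{KPY}.

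The lower bound is our second main result, Theorem~\ref{t:low}. It rules out any polynomial estimate whose constants depend only on the size of the data. We let two nested films of warm fluid rise along the wall. A wave of amplitude $\eps$ on the thinner film creates a row of Kelvin's cat's eyes, whose saddle points stretch at the rate $\sqrt\eps$. We prove that the wave survives much longer than $1/\sqrt\eps$. Linear waves on viscous layers are classical \cite{Yih}. Our nonlinear control of them uses an $L^1$ distance weighted by the distance to the interface, as in the stability theory of vortex patches \cite{SV}, together with a cancellation in the Stokes kernel.

Our third result, Theorem~\ref{t:ch}, shows that in the channel the exponent $3/4$ cannot be lowered below $1/2$. Here the cat's eyes are obtained by bifurcation from a shear flow, as was done for the Euler equations in \cite{LZ}. Perturbing a steady hyperbolic flow to obtain growth on long finite time intervals is an idea used in \cite{Den}.

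Two questions are not settled here. We do not determine the optimal exponent. Also, the data in our lower bounds depend on $T$, unlike those of \cite{KPY}, so we do not exhibit a single solution with superpolynomial growth as $t\to\infty$.

Section~\ref{s:pre} collects notations and preliminary estimates. Sections~\ref{s:up}, \ref{s:low} and \ref{s:ch} contain the statements and proofs of Theorems~\ref{t:up}, \ref{t:low} and \ref{t:ch}, respectively.

\section{Preliminaries}\label{s:pre}

\subsection{Notations and Some Basic Results}

We write $\|\cdot\|_p$ for the $L^p$ norm, $\nabla^\perp=(-\p_2,\p_1)$, and $B_r$ for a disc of radius $r$. As usual, $V$ is the space of divergence-free fields in $H_0^1$, $\mathbb P$ is the Helmholtz projector, and $A=-\mathbb P\Delta$ has domain $D(A)=H^2\cap V$. We put $S\theta=A^{-1}\mathbb P(\theta e_2)$. We fix an even smooth function $\chi$ with $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and supported in $(-2,2)$.

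We use the following classical estimates; see \cite{Galdi} and \cite{GGS} for the first two:
\begin{align}
\|w\|_{W^{2,p}}&\le C_p\|f\|_p &&\text{if } w\in V,\ -\Delta w+\nabla\pi=f,\ 1<p<\infty,\label{e:stokes}\\
\|\Psi\|_{W^{3,3}}&\le C\|\Delta^2\Psi\|_{W^{-1,3}} &&\text{if }\Psi\in H_0^2(\Omega),\label{e:plate}\\
\|f\|_q&\le C\sqrt q\,\|f\|_{H^1} &&\text{if }2\le q<\infty.\label{e:tru}
\end{align}

For $(u_0,\theta_0)\in D(A)\times H^1$, the problem \eqref{e:u}--\eqref{e:bc} has a unique global solution. On bounded time intervals it satisfies $u\in L^3W^{2,3}$, $u_t\in L^\infty L^2\cap L^2V$ and $\theta\in L^\infty H^1$; see \cite{HKZ,AKZ}, and \cite{KMZ} for the channel. We compute with these solutions. The bounds that involve only $\|u_0\|_V$ extend to $u_0\in V$ by approximation and uniqueness of weak solutions \cite{He}.

Let $\Phi_t$ be the flow map of $u$. Since $\theta(t)\circ\Phi_t=\theta_0$, all $L^p$ norms of $\theta$ are conserved, and
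\begin{equation}\label{e:grad}
\|\nabla\theta(t)\|_p\le\|\nabla\theta_0\|_p\exp\int_0^t\|\nabla u\|_\infty\,ds .
\end{equation}

\subsection{Estimates of the Inertial Terms}

Set $\cI=u_t+u\cdot\nabla u$ and $u^\sharp=u-S\theta$.

\begin{lemm}\label{l:in}
Let $\|u_0\|_V+\|\theta_0\|_4\le M$. With $C=C(\Omega,M)$,
\begin{gather}
\mathcal D:=\int_0^\infty\|\nabla u\|_2^2\,dt\le\tfrac12\|u_0\|_2^2+C\|\theta_0\|_1,\label{e:D}\\
\int_0^t\|\cI\|_3\,ds\le C(1+\sqrt t),\qquad \int_0^t\|u\|_{W^{2,3}}\,ds\le C(1+t).\label{e:I}
\end{gather}
If also $\|Au_0\|_2\le M$, then $\sup_t\|Au(t)\|_2\le C$. If $u_0=0$ and $|\theta_0|\le1$, then
\begin{equation}\label{e:sharp}
\int_0^t\|\nabla u^\sharp\|_\infty\,ds\le C\|\theta_0\|_1^{1/2}(1+\sqrt t).
\end{equation}
\end{lemm}

\begin{prf}
We have $\frac12\frac d{dt}\|u\|_2^2+\|\nabla u\|_2^2=\int\theta u_2=\frac d{dt}\int x_2\theta$. This gives \eqref{e:D} and a bound for $\|u\|_2$. Testing \eqref{e:u} with $Au$ gives
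\[ \tfrac d{dt}\|\nabla u\|_2^2+\|Au\|_2^2\le C+C\|\nabla u\|_2^4 .\]
By the Poincar\'e and Gronwall inequalities and \eqref{e:D}, $\|\nabla u\|_2\le C$ and $\int_0^t\|Au\|_2^2\le C(1+t)$. Hence $\int_0^1\|u_t\|_2^2\le C$, and
\begin{equation}\label{e:B}
\int_0^t\|u\cdot\nabla u\|_3\le C\int_0^t\|\nabla u\|_2^{3/2}\|Au\|_2^{1/2}\le C\mathcal D^{3/4}(1+t)^{1/4}.
\end{equation}

Differentiate \eqref{e:u} in time and test with $u_t$. Since $\theta_t=-\nabla\cdot(\theta u)$ and $\|\theta u\|_2\le C\|\nabla u\|_2$,
\begin{equation}\label{e:ut}
\tfrac d{dt}\|u_t\|_2^2+\|\nabla u_t\|_2^2\le C\|\nabla u\|_2^2\,(1+\|u_t\|_2^2).
\end{equation}
Multiplying by $\min(t,1)$ and using \eqref{e:D}, we get $\int_0^\infty\min(t,1)\|\nabla u_t\|_2^2\le C$. On $(0,1)$ we use $\|u_t\|_3\le C\|u_t\|_2^{2/3}\|\nabla u_t\|_2^{1/3}$ and H\"older's inequality, and on $(1,t)$ we use $\|u_t\|_3\le C\|\nabla u_t\|_2$. This yields $\int_0^t\|u_t\|_3\le C(1+\sqrt t)$. Now \eqref{e:I} follows from \eqref{e:B} and \eqref{e:stokes}.

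Without the weight, \eqref{e:ut} gives
\[ \sup_t\|u_t\|_2^2+\int_0^\infty\|\nabla u_t\|_2^2\le C(\|u_t(0)\|_2^2+\mathcal D). \]
The bound for $\|Au\|_2$ then follows from \eqref{e:u}. If $u_0=0$ and $|\theta_0|\le1$, the right side is at most $C\|\theta_0\|_1$. Since $\|\nabla u^\sharp\|_\infty\le C\|\cI\|_3$ by \eqref{e:stokes}, this and \eqref{e:B} prove \eqref{e:sharp}.
\end{prf}

\subsection{Two Lemmas on Flow Maps}

The first lemma is the standard persistence of stretching near a saddle.

\begin{lemm}\label{l:saddle}
Let $\mathcal K$ be a compact subset of $C^1(\bar B_1)$ consisting of divergence-free fields $F$ with $F(0)=0$ and $\det\nabla F(0)<0$. There are $\delta_*,c_*>0$ with the following property. Suppose $F\in\mathcal K$ and $\int_I\|\tilde F(\cdot,s)-F\|_{C^1(\bar B_1)}ds\le\delta_*$ for every interval $I\subset[0,s_*]$ of length at most $1$. Then some trajectory of $\tilde F$ stays in $B_1$ during $[0,s_*]$, and along it the Jacobian matrix of the time-$s_*$ map has norm at least $c_*e^{c_*s_*}$.
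\end{lemm}

\begin{prf}
All choices below are uniform over $\mathcal K$. After a linear change of variables, $\nabla F(0)=\mathrm{diag}(\nu,-\nu)$ with $\nu>0$. Given $\gamma>0$, choose $r$ and then $\delta_*$ so small that on $[-r,r]^2$ each time-one map of $\tilde F$ is within $\gamma r$ of $\mathrm{diag}(e^\nu,e^{-\nu})$, with derivative within $\gamma$.

For small $\gamma$, such a map sends the graph of a $C^1$ function $[-r,r]\to[-r,r]$ of slope at most $1$ onto a curve containing another such graph. It multiplies the first component of the tangent vectors by at least $e^{\nu/2}$. Start with the horizontal axis and iterate. The last fractional time step costs a constant factor.
\end{prf}

The second lemma converts stretching into growth in $H^1$.

\begin{lemm}\label{l:tracer}
Let $u_0\in D(A)$, $\theta_0\in C^\infty(\bar\Omega)$, $x_*\in\Omega$, and let $\phi\in C_c^\infty(\R^2)$ be radial. The solutions $(u^j,\theta^j)$ with data $u_0$ and $\theta_0^j=\theta_0+\phi(j(\cdot-x_*))$ satisfy, for every $T>0$,
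\[ \liminf_{j\to\infty}\|\nabla\theta^j(T)\|_2\ge\tfrac12|\nabla\Phi_T(x_*)|\,\|\nabla\phi\|_2 .\]
\end{lemm}

\begin{prf}
The quantity $y=\|u^j-u\|_2^2+\|\theta^j-\theta\|_2^2$ satisfies $y'\le C(1+\|\nabla u\|_\infty+\|\nabla\theta\|_\infty)y$, and $y(0)\to0$. So $u^j\to u$ in $L^\infty(0,T;L^2)$. By \eqref{e:I} and interpolation, $u^j\to u$ in $L^1(0,T;C^1)$, and hence $\nabla\Phi^j_T\to\nabla\Phi_T$ uniformly.

Now $\|\nabla\theta^j(T)\|_2=\|(\nabla\Phi_T^j)^{-\top}\nabla\theta_0^j\|_2$. Restricting the integral to the support of $\phi(j(\cdot-x_*))$ and rescaling, we obtain the lower limit $\|\nabla\Phi_T(x_*)^{-\top}\nabla\phi\|_2$. This suffices because $\phi$ is radial and $\det\nabla\Phi_T=1$.
\end{prf}

Note that $\|\phi\|_\infty$ and $\|\nabla\phi\|_2$ are unchanged by the dilation. For any prescribed value of $\|\nabla\phi\|_2$, we may take $\|\phi\|_\infty$ as small as we like.

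\section{Global Stretched Exponential Estimate of $\|\nabla\theta\|_2$}\label{s:up}

\begin{thrm}\label{t:up}
Let $(u_0,\theta_0)\in V\times H^1$. Then for all $t\ge0$,
\begin{equation}\label{e:up1}
\|\nabla\theta(t)\|_2\le\|\nabla\theta_0\|_2\exp\big(C(1+t)^{3/4}\log^{1/4}(2+t)\big),
\end{equation}
where $C$ depends only on $\Omega$ and a bound for $\|u_0\|_V+\|\theta_0\|_{H^1}$. If $\theta_0$ is also bounded, then
\begin{equation}\label{e:up2}
\|\nabla\theta(t)\|_2\le\|\nabla\theta_0\|_2\exp\big(C(1+t)^{3/4}\big),
\end{equation}
where $C$ depends only on $\Omega$ and a bound for $\|u_0\|_V+\|\theta_0\|_\infty$. In that case each solution satisfies $\int_0^t\|\nabla u\|_\infty ds=o(t^{3/4})$ as $t\to\infty$. If $\theta_0\in H^2$, then $\|\theta(t)\|_{H^2}\le Ce^{Ct^{3/4}}$.
\end{thrm}

\begin{prf}

\step1 We claim that there is $r_0>0$ such that every solution $w\in V$ of $-\Delta w+\nabla\pi=f\in L^3$ satisfies
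\begin{equation}\label{e:loc}
\|\nabla w\|_\infty\le Cr^{-1}\|\nabla w\|_2+Cr^{1/3}\sup_{x}\|f\|_{L^3(\Omega\cap B_r(x))},\qquad 0<r\le r_0 .
\end{equation}
Let $|\nabla w|$ attain its maximum at $\bar x\in\bar\Omega$, and center all discs at $\bar x$. Extend $w$ by zero and write $w=\nabla^\perp\psi$ in $B_{2r}$.

If $B_r\subset\Omega$, subtract an affine function so that $\psi$ and $\nabla\psi$ have mean zero on $B_r$. Otherwise, for small $r_0$, the set $B_r\setminus\Omega$ lies in one component of $B_{2r}\setminus\Omega$, of area at least $cr^2$, and we normalize $\psi=0$ there. In both cases Poincar\'e's inequality gives
\[ r^{-2}\|\psi\|_{L^3(B_r)}+r^{-1}\|\nabla\psi\|_{L^3(B_r)}\le C\|\nabla w\|_3, \]
and $\Psi=\chi(2|x-\bar x|/r)\psi$ belongs to $H^2_0(\Omega)$. Since $\Delta^2\psi=-\operatorname{curl}f$, we can write $\Delta^2\Psi=\nabla\cdot f_1+f_2$, with $f_1,f_2$ supported in $B_r$ and
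\[ \|f_1\|_3+r\|f_2\|_3\le C\|f\|_{L^3(\Omega\cap B_r)}+Cr^{-1}\|\nabla w\|_3 .\]
Also $\|f_2\|_{W^{-1,3}}\le C\|f_2\|_{6/5}\le Cr\|f_2\|_3$. As $\Psi$ vanishes outside $B_r$, Morrey's inequality and \eqref{e:plate} give
\[ \|\nabla w\|_\infty=|\nabla^2\Psi(\bar x)|\le Cr^{1/3}\|\Psi\|_{W^{3,3}}\le Cr^{1/3}\|f\|_{L^3(\Omega\cap B_r)}+Cr^{-2/3}\|\nabla w\|_3 .\]
Now \eqref{e:loc} follows from $\|\nabla w\|_3\le\|\nabla w\|_\infty^{1/3}\|\nabla w\|_2^{2/3}$ and Young's inequality.

\step2 Apply \eqref{e:loc} to $w=u$ and $f=\theta e_2-\cI$. By H\"older's inequality and \eqref{e:I}, uniformly in $4\le q\le\infty$,
\begin{equation}\label{e:bal}
\int_0^t\|\nabla u\|_\infty\,ds\le C\Big(\frac1r\int_0^t\|\nabla u\|_2\,ds+t\,r^{1-2/q}\|\theta_0\|_q+1+\sqrt t\Big).
\end{equation}
By \eqref{e:D}, $\int_0^t\|\nabla u\|_2$ is at most $C\sqrt t$, and it is $o(\sqrt t)$ as $t\to\infty$.

It suffices to consider $t\ge e^4$. Take $q=\log t$ and $r=r_0(t\log t)^{-1/4}$. Then $r^{-2/q}\le C$, and \eqref{e:tru} and \eqref{e:grad} give \eqref{e:up1}. For bounded $\theta_0$, take $q=\infty$ and $r=\delta t^{-1/4}$. The choice $\delta=r_0$ gives \eqref{e:up2}. Letting $t\to\infty$ and then $\delta\to0$ gives the $o(t^{3/4})$ statement.

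Finally, differentiating \eqref{e:t} twice yields
\[ \tfrac d{dt}\|\nabla^2\theta\|_2\le C\|\nabla u\|_\infty\|\nabla^2\theta\|_2+C\|\nabla^2u\|_3\|\nabla\theta\|_6 .\]
The $H^2$ bound follows from \eqref{e:grad} with $p=6$, \eqref{e:I} and Gronwall's inequality.
\end{prf}

\section{Stretched Exponential Lower Bound in a Bounded Domain}\label{s:low}

\begin{thrm}\label{t:low}
Let $\Omega\subset\R^2$ be a smooth bounded domain, $\delta>0$ and $\beta=10^{-6}$. For every sufficiently large $T$ there is $\theta_0\in C_c^\infty(\Omega)$ with $\|\theta_0\|_\infty+\|\theta_0\|_{H^1}\le\delta$ such that the solution with $u_0=0$ satisfies
\[ \|\nabla\theta(T)\|_2\ge\exp(T^\beta). \]
\end{thrm}

We have not tried to optimize $\beta$. The proof occupies the next three subsections.

\subsection{The Stokes Problem in a Half-plane}

On $\R^2_+=\{x_1>0\}$, put $s=4x_1y_1/|x-y|^2$. The Green functions of the Dirichlet Laplacian and of the clamped bi-Laplacian are
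\[ G_0(x,y)=\frac{\log(1+s)}{4\pi},\qquad G(x,y)=\frac{x_1y_1}{4\pi}-\frac{|x-y|^2}4G_0(x,y). \]
The no-slip Stokes velocity generated by the force $\theta e_2$ is
\[ S_+\theta=\nabla^\perp\int\p_{y_1}G(\cdot,y)\theta(y)\,dy .\]
With $\bar y=(-y_1,y_2)$ we have $1+s=|x-\bar y|^2/|x-y|^2\le(1+2x_1/|x-y|)^2$. Direct differentiation gives
\begin{gather}
|\nabla S_+\theta(x)|\le C\int\frac{|\theta(y)|}{|x-y|}\,dy,\label{e:k1}\\
G_0\le\frac{x_1}{|x-y|},\qquad|\p_{x_2}G_0|\le\frac1{|x-y|},\qquad|(x_2-y_2)\p_{x_2}G_0|\le2G_0,\label{e:k2}
\end{gather}
and $(\p_{x_1}-\p_{y_1})G=-(x_1-y_1)G_0$. Symmetrizing the kernel of $(S_+\eta)_1$ and using the last identity, we obtain the key cancellation
\begin{equation}\label{e:cancel}
\int\eta\,(S_+\eta)_1\,dx=-\frac12\iint(x_1-y_1)\,\p_{x_2}G_0(x,y)\,\eta(x)\eta(y)\,dx\,dy .
\end{equation}

Let $\Gamma(p,q,z)=G((p,z),(q,0))$. We need three bounds.
\begin{itemize}
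\item[(a)] For $p,q\in[0,2]$, the derivatives of $\Gamma$ in $(p,q)$ of order at most two are bounded by $k(z):=C\log(1+z^{-2})$, which is integrable.
\item[(b)] For $p,q\in[0,2]$ and $|p-q|+|z|\ge c>0$, every derivative of $\Gamma$ is $O((1+z^2)^{-1})$.
\item[(c)] $\sup_{p>0}\int\sup_{q\in[0,2]}|\Gamma_{pq}|\,dz<\infty$.
\end{itemize}
For bounded $|x-y|$ these are read off from the formula for $G$. For large $|x-y|$ they follow from
\begin{equation}\label{e:far}
G=x_1^2y_1^2\,|x-y|^{-2}\varphi(s),\qquad \varphi(s)=\frac{s-\log(1+s)}{\pi s^2}\in C^\infty[0,\infty),
\end{equation}
which gives in particular $|\Gamma_{pq}|\le Cp/|x-y|^2$.

The Fourier transform of $\Gamma$ in $z$ is the clamped Green function of $(\p_p^2-\xi^2)^2$ on the half-line. For $\xi>0$ it equals
\[ \frac1{4\xi^3}\Big[(1+\xi|p-q|)e^{-\xi|p-q|}-\big(1+\xi(p+q)+2\xi^2pq\big)e^{-\xi(p+q)}\Big]. \]
Consequently
\begin{gather}
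\int\Gamma(p,1,z)\,dz=\frac{p^2}2-\frac{p^3}6\ \ (p\le1),\qquad \int\Gamma(p,1,z)\,dz=\frac p2-\frac16\ \ (p\ge1),\label{e:flat}\\
\int\Gamma_q(p,1,z)e^{-i\xi z}dz=\frac{e^{-|\xi|p}}2\Big(pe^{-|\xi|}+(p-1)\frac{\sinh\xi}\xi\Big)>0\quad(p\ge1).\label{e:wave}
\end{gather}

\subsection{Stability of a Film}

Let $L\ge2$ and $\sigma\in\{0,1\}$. Let $h(x_2,t)\in[0,2]$ be smooth and supported in $|x_2|\le2L$, and write $h'=\p_2h$. Set $\ell=x_1-h$ and $D_h=\{0<x_1<h\}$. The field $U^h=S_+1_{D_h}+\sigma x_1e_2$ has the stream function
\begin{equation}\label{e:psih}
\psi^h(x)=\frac\sigma2x_1^2+\int\Gamma\big(x_1,h(y),x_2-y\big)\,dy .
\end{equation}
By (c) and \eqref{e:k1},
\begin{equation}\label{e:Uh}
|\p_2U^h_2|=\Big|\int\Gamma_{pq}h'\,dy\Big|\le C\|h'\|_\infty,\qquad|\nabla U^h|\le C\log L .
\end{equation}
The failure of the interface to move with $U^h$ is measured by $\cR=h_t+\frac d{dx_2}\psi^h(h,x_2)$, that is,
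\begin{equation}\label{e:R}
\cR=h_t+\sigma hh'+\int\big[\Gamma_p\,h'(x_2)+\Gamma_q\,h'(x_2-z)\big]dz,
\end{equation}
where $\Gamma_p$ and $\Gamma_q$ are evaluated at $(h(x_2),h(x_2-z),z)$.

\begin{lemm}\label{l:film}
Let $\vartheta\in[0,1]$ have bounded support and $\int\vartheta\le8L$. Suppose $\vartheta$ is transported in $\R_+^2$ by $U=S_+\vartheta+\sigma x_1e_2+b$, where $b$ is divergence-free, vanishes on $x_1=0$, and $\nabla b\in L^1_tL^\infty_x$. Put
\[ \eta=\vartheta-1_{D_h},\qquad v=S_+\eta,\qquad \cH=\int\eta\ell\,dx=\int|\eta||\ell|\,dx .\]
As long as $\cH\le1$, for all $f$ vanishing on $x_1=0$ we have
\begin{equation}\label{e:f1}
\|\nabla v\|_\infty\le C\cH^{1/3},\quad \|\nabla v\|_2\le C\sqrt\cH,\quad\int|\eta||f|\le C\sqrt\cH\,\|\nabla f\|_2,\quad\int x_1|\eta|\le CL .
\end{equation}
Moreover,
\begin{equation}\label{e:f2}
\cH'\le C\big(\cH^{1/3}+\|h'\|_\infty\log L\big)\cH+C\|\cR\|_2\sqrt\cH+\int|\eta||b\cdot\nabla\ell| .
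\end{equation}
\end{lemm}

\begin{prf}
Let $m(x_2)=\int|\eta|\,dx_1$. Since $|\eta|\le1$, we have $\int|\eta||\ell|\,dx_1\ge m^2/4$, so $\|m\|_2^2\le4\cH$. By Cauchy--Schwarz,
\begin{equation}\label{e:tail}
\int_{|x-y|>r}\frac{|\eta(y)|}{|x-y|}dy\le\int\frac{m(y_2)\,dy_2}{\max(r,|x_2-y_2|)}\le C\sqrt{\cH/r}.
\end{equation}
The region $|x-y|\le r$ contributes at most $Cr$. Taking $r=\cH^{1/3}$, we get
\begin{equation}\label{e:pot}
\sup_x\int\frac{|\eta(y)|}{|x-y|}dy\le C\cH^{1/3}.
\end{equation}
With \eqref{e:k1}, this is the first bound in \eqref{e:f1}.

For $x_1\le3$ we have $|f(x)|\le\sqrt3\,\|\p_1f(\cdot,x_2)\|_2$, so this region contributes at most $C\|m\|_2\|\nabla f\|_2$ to $\int|\eta||f|$. For $x_1>3$ we have $x_1\le3\ell$. By \eqref{e:k2} and \eqref{e:pot}, the function $\eta_1=|\eta|1_{\{x_1>3\}}$ therefore satisfies $\iint G_0\eta_1\eta_1\le C\cH^{4/3}$. This double integral is the squared norm of $\eta_1$ in the dual of $\dot H^1_0(\R^2_+)$. The third bound follows, and it is equivalent to
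\begin{equation}\label{e:G0}
\iint G_0(x,y)|\eta(x)||\eta(y)|\le C\cH .
\end{equation}
The second bound follows from the third and $\|\nabla v\|_2^2=\int\eta v_2$. The fourth follows from $x_1\le|\ell|+2$.

Since $\ell=0$ on the interface and $U=0$ on the wall, we have $\frac d{dt}\int_{D_h}\ell=\int_{D_h}\ell_t$ and $\int_{D_h}U\cdot\nabla\ell=0$. Therefore
\[ \cH'=\int\eta\,(\ell_t+U^h\cdot\nabla\ell)+\int\eta v_1-\int\eta v_2h'+\int\eta\,b\cdot\nabla\ell .\]
The function $\ell_t+U^h\cdot\nabla\ell$ equals $-\cR$ on $x_1=h$. Its $x_1$-derivative is $-\p_2U_2^h-h'\p_1U^h_2$, which is $O(\|h'\|_\infty\log L)$ by \eqref{e:Uh}. So the first integral is at most $\|m\|_2\|\cR\|_2+C\cH\|h'\|_\infty\log L$.

For the second integral, insert $x_1-y_1=\ell(x)-\ell(y)+h(x_2)-h(y_2)$ in \eqref{e:cancel}. By \eqref{e:k2}, \eqref{e:pot} and \eqref{e:G0}, it is at most $C\cH^{4/3}+C\|h'\|_\infty\cH$. The third integral is at most $C\|h'\|_\infty\cH$ by \eqref{e:f1}.
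\end{prf}

\subsection{Proof of Theorem~\ref{t:low}}

Place the origin at a leftmost point of $\bar\Omega$. Then $\Omega\subset\R^2_+$, and $\Omega$ contains $\{|x|<r_0,\ x_1>C_0x_2^2\}$ for some $r_0,C_0>0$. For a large real number $N$, put
\begin{gather*}
\tau=N^5,\quad\eps=N^{-8},\quad L=N^{28},\quad W=N^{100},\quad\tilde L=N^{160},\\
a=N^{-300},\quad\lambda=N^{-10^5},\quad T=\tau/(a\lambda)=N^{100305}.
\end{gather*}
All constants below are independent of $N$. We rescale by
\[ \theta(x,t)=a\,\Theta(x/\lambda,a\lambda t),\qquad u(x,t)=a\lambda^2U(x/\lambda,a\lambda t), \]
and extend $\Theta$ and $U$ by zero from $\Omega_\lambda=\Omega/\lambda$ to $\R^2_+$. Then $\Theta$ is transported by $U$, and time $T$ becomes time $\tau$.

\step1 The data. Let
\[ \omega(\xi)=\tfrac12\xi\,(3+e^{-2|\xi|}),\qquad c_1=\omega(1)=\tfrac12(3+e^{-2}),\qquad c_2=\omega'(1)=\tfrac12(3-e^{-2}). \]
The profiles of the thin and the wide film are
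\[ h=\chi(x_2/L)+g,\quad g=\eps\,\chi\Big(\frac{x_2-c_2t}\tau\Big)\cos(x_2-c_1t),\qquad\tilde h=\chi(x_2/\tilde L). \]
We will apply Lemma~\ref{l:film} to $(h,L)$ with $\sigma=1$, and to $(\tilde h,\tilde L)$ with $\sigma=0$. A tilde marks the quantities of the second application.

Let $\varsigma$ be a smooth monotone function, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put $\vartheta_0=\varsigma(x_1/d)\,\varsigma(-\ell(x,0)/d)$ with $d=N^{-45}$. Define $\tilde\vartheta_0$ in the same way from $\tilde h$, with $\tilde d=N^{-310}$. Then
\[ \cH(0)\le CdL=CN^{-17},\qquad\tilde\cH(0)\le C\tilde d\tilde L=CN^{-150}. \]
We take $u_0=0$ and $\Theta_0(x)=\vartheta_0(x)+W^{-1}\tilde\vartheta_0(x/W)$. The support of $\Theta_0$ has area at most $CN^{360}$ and lies in $\{x_1\ge N^{-210},\ |x|\le CN^{260}\}\subset\Omega_\lambda$. Also $\|\Theta_0\|_1\le CN^{260}$ and $\|\nabla\Theta_0\|_2\le CN^{290}$. Hence $\theta_0\in C_c^\infty(\Omega)$, and
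\begin{equation}\label{e:small}
\|\theta_0\|_\infty+\|\theta_0\|_{H^1}\le CN^{-10}.
\end{equation}
The two summands are transported separately, so $\Theta=\vartheta+W^{-1}\tilde\vartheta(\cdot/W)$ at all times.

\step2 Reduction to the half-plane. Write $U=S_+\Theta+E+Z$, where $Z$ is the rescaling of $u^\sharp$ and $S_+\Theta+E$ is the rescaling of $S\theta$. We claim that
\begin{equation}\label{e:EZ}
\int_0^\tau\|\nabla Z\|_\infty\,dt\le\lambda^{1/4},\qquad\sup_{t\le\tau}\|\nabla E\|_2\le C\lambda^{1/10}.
\end{equation}
The first integral is invariant under the rescaling. Its bound follows from \eqref{e:sharp}, since $T\|\theta_0\|_1\le C\lambda N^{265}$.

Take $p=120/119$. By \eqref{e:stokes}, $|u(x)|\le C\|\theta_0\|_p+\|\nabla u^\sharp\|_\infty|x|$, and $T\|\theta_0\|_p\le CN^{365}\lambda^{1-1/60}$. So up to time $\tau$, $\Theta$ is supported in $|x|\le M:=\lambda^{-1/30}$.

Let $\Psi=\int\p_{y_1}G\,\Theta\,dy$. By \eqref{e:k1}, $|\nabla^j\Psi|\le CMx_1^{2-j}$ for $j=0,1,2$. By \eqref{e:far}, $|\nabla^j\Psi|\le CM^3|x|^{-j}$ for $|x|\ge2M$. With $\rho=\lambda^{-1/5}$ and $s_0=8C_0\lambda\rho^2$, the function
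\[ \Psi_1=\Psi\,\chi(|x|/\rho)\,\big(1-\chi(x_1/s_0)\big) \]
is compactly supported in $\Omega_\lambda$, and
\[ \|\nabla^2(\Psi-\Psi_1)\|_2\le CM^3/\rho+CM\sqrt{s_0\rho}\le C\lambda^{1/10}. \]
By the weak formulation of the Stokes system, $S_+\Theta+E$ is the orthogonal projection of $S_+\Theta$ onto $V(\Omega_\lambda)$ for the Dirichlet inner product. Comparing it with $\nabla^\perp\Psi_1$ proves \eqref{e:EZ}.

\step3 The residuals. By \eqref{e:R} and (a), $\|\tilde\cR\|_2\le C\|\tilde h'\|_2\le CN^{-80}$.

In $\cR$, the terms containing the derivative of $\chi(x_2/L)$ have $L^2$ norm at most $CL^{-1/2}$. In the terms containing $g'$, replace $h$ by $1$ in the coefficients. We have $|h-1|\le\eps$ on $[-L,L]$, $g$ is supported in $[-4\tau,4\tau]$, and $\int_{|z|>L/2}k\le C/L$. By (a), the replacement costs at most $C(\eps+L^{-1})\|g'\|_2\le C\eps^2\tau^{1/2}$ in $L^2$.

By \eqref{e:flat} and \eqref{e:wave} at $p=1$, what remains is $g_t+i\omega(-i\p_2)g$. Since $\omega$ is odd and $|\omega(\xi)-c_1-c_2(\xi-1)|\le C|\xi-1|^2$, Plancherel's theorem bounds its $L^2$ norm by $C\eps\tau^{-3/2}$. Altogether,
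\[ \|\cR\|_2\le C\big(L^{-1/2}+\eps^2\tau^{1/2}+\eps\tau^{-3/2}\big)\le CN^{-27/2}. \]

\step4 Both films persist. We prove that on $[0,\tau]$
\begin{equation}\label{e:H}
\cH\le CN^{-17},\qquad\tilde\cH\le CN^{-150}.
\end{equation}
By continuity, we may assume $\cH\le N^{-16}$ and $\tilde\cH\le N^{-149}$ while doing so. We use the following form of Gronwall's inequality: if $y'\le y/\tau+r\sqrt y+f$ with $f\ge0$, then $y\le C(y(0)+r^2\tau^2+\int_0^\tau f)$ on $[0,\tau]$. For both films, the coefficient in the first term on the right of \eqref{e:f2} is at most $1/\tau$.

The function $\tilde\vartheta$ is transported by $S_+\tilde\vartheta+\tilde b$, where $\tilde b(x)=W^{-1}(S_+\vartheta+E+Z)(Wx)$. By \eqref{e:f1} and Poincar\'e's inequality in $0<x_1<2$, $\|\nabla S_+\vartheta\|_2\le C\sqrt L$. Also $|Z|\le x_1\|\nabla Z\|_\infty$. Hence
\[ \int|\tilde\eta||\tilde b\cdot\nabla\tilde\ell|\le CW^{-1}\sqrt L\,\sqrt{\tilde\cH}+C\tilde L\|\nabla Z\|_\infty .\]
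Since $W^{-1}\sqrt L=N^{-86}$, Step 3 and \eqref{e:EZ} give $\tilde\cH\le CN^{-150}$.

The function $\vartheta$ is transported by $S_+\vartheta+x_1e_2+b$, where
\[ b=B+E+Z,\qquad B(x)=W(S_+\tilde\vartheta)(x/W)-x_1e_2 .\]
By \eqref{e:f1}, $\|\nabla S_+\tilde\eta\|_\infty\le CN^{-50}$. With \eqref{e:Uh} and $\p_1B_1=-\p_2B_2$, this gives
\[ |B_1|\le CN^{-50}x_1,\qquad|B_2|\le Cx_1\log N\qquad\text{in }\R^2_+ .\]
By (b) and \eqref{e:flat}, the Hessian of $\psi^{\tilde h}$ differs from that of $x_1^2/2-x_1^3/6$ by $O(1/\tilde L)$ in $(0,1)\times(-1,1)$. Therefore
\begin{equation}\label{e:Bloc}
|B|+|\nabla B|\le CN^{-50}\qquad\text{for }x_1\le3,\ |x_2|\le2L .
\end{equation}
Recall that $b\cdot\nabla\ell=b_1-h'b_2$, that $h'=O(\eps)$ is supported in $|x_2|\le2L$, and that $x_1\le3\ell$ for $x_1>3$. Using \eqref{e:f1}, we get
\[ \int|\eta||b\cdot\nabla\ell|\le CN^{-50}L+C\eps\,\cH\log N+C\lambda^{1/10}\sqrt\cH+CL\|\nabla Z\|_\infty .\]
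Since $N^{-50}L\tau=N^{-17}$ and $\|\cR\|_2^2\tau^2\le CN^{-17}$, this proves \eqref{e:H}.

\step5 The cat's eye. Let $p_*=c_1-\frac12=1+\frac12e^{-2}$, and consider the moving box
\[ Q=\{|x_1-p_*|\le1/50,\ |x_2-c_1t|\le1\},\qquad 0\le t\le\tau .\]
We have $U=U^h+v+B+E+Z$, and $\ell\ge1/50$ within distance $1/100$ of $Q$. In that neighborhood $\int|\eta|\le50\cH$, so its contribution to \eqref{e:k1} is at most $C\sqrt\cH$. Together with \eqref{e:tail}, this gives $|\nabla v|\le C\sqrt\cH$ on $Q$. By \eqref{e:f1} and Poincar\'e's inequality from the wall, $\int_Q|v|\le C\sqrt\cH$. Thus
\[ \|v\|_{C^1(Q)}\le C\sqrt\cH\le C\eps N^{-1/2}. \]
The field $E$ is biharmonic near $Q$, so $\|E\|_{C^1(Q)}\le C\|\nabla E\|_2\le C\lambda^{1/10}$. The field $B$ is controlled by \eqref{e:Bloc}.

For $x\in Q$ we have $h(y)=1+\eps\cos(y-c_1t)$ if $|y-x_2|\le\tau/2$, because $|c_1-c_2|<1/4$. Also $|h(y)-1|\le\eps$ if $|y-x_2|\le L/2$. Expand \eqref{e:psih} around $q=1$, using (b) and \eqref{e:flat}. In $C^2(Q)$ we find
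\[ \psi^h=\tfrac12x_1^2+\tfrac12x_1-\tfrac16+\eps\,\alpha(x_1)\cos(x_2-c_1t)+O(\eps^2+\eps/\tau+1/L), \]
where $\alpha(p)>0$ is the function \eqref{e:wave} at $\xi=1$.

Put $\mu=\sqrt{\eps\alpha(p_*)}$, and introduce $X=(x_1-p_*)/\mu$, $Y=x_2-c_1t$ and the time $s=\mu t$. In these variables, the equations of the particle paths are
\[ \frac d{ds}(X,Y)=(\sin Y,\,X)+O\big(N^{-1/2}+\mu^{-2}\|\nabla Z\|_\infty\big), \]
with the error measured in $C^1(\bar B_1)$. By \eqref{e:EZ}, Lemma~\ref{l:saddle} applies on an interval of length $\mu\tau\ge cN$. Returning to the original variables, we obtain $x_*\in\Omega$ with
\[ |\nabla\Phi_T(x_*)|\ge c\mu e^{cN}. \]
Finally, apply Lemma~\ref{l:tracer} with $\|\phi\|_\infty\le\delta/4$ and $\|\nabla\phi\|_2=\delta/4$. By \eqref{e:small}, for large $N$ and then large $j$, the datum $\theta_0^j$ has the required size, and $\|\nabla\theta^j(T)\|_2\ge c\delta\mu e^{cN}$. Since $N=T^{1/100305}$, the theorem follows. \hfill$\Box$

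\section{Lower Bounds in the Periodic Channel}\label{s:ch}

Horizontal periodicity makes the influence of the walls exponentially small, which leads to much larger exponents.

\begin{thrm}\label{t:ch}
Let $\Omega=\T\times(-1,1)$ and $\delta\in(0,1]$. There is $c=c(\delta)>0$ such that the following hold for every sufficiently large $T$.
\begin{itemize}
\item[(i)] There are smooth data with $\|Au_0\|_2+\|\theta_0\|_\infty\le\delta$ and $\theta_0$ nonconstant such that
\[ \|\nabla\theta(T)\|_2\ge e^{c\sqrt T}\|\nabla\theta_0\|_2 .\]
\item[(ii)] There are smooth data with $\|Au_0\|_2+\|\theta_0\|_\infty+\|\theta_0\|_{H^1}\le\delta$ such that
\[ \|\nabla\theta(T)\|_2\ge\exp(cT^{1/3}). \]
\end{itemize}
\end{thrm}

\subsection{Steady States with a Saddle}

For $L>0$, call a function $\psi$ on $\R^2$ {\em symmetric} if $\psi(-x)=\psi(x)$ and $\psi(6L-x_1,x_2)=-\psi(x_1,x_2)$.

\begin{prop}\label{p:steady}
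There are $L,R_0,c>0$ with the following property. For each $R\in(0,R_0]$ there are smooth functions $\psi,\Theta^*$ on $\R^2$, $12L$-periodic in $x_1$, with $\psi$ symmetric and $\Theta^*$ even about $x_1=3L$, such that
\begin{equation}\label{e:steady}
\Delta^2\psi-R\,\nabla^\perp\psi\cdot\nabla\Delta\psi+\p_1\Theta^*=0,\qquad\nabla^\perp\psi\cdot\nabla\Theta^*=0,
\end{equation}
$\nabla\psi(0)=0$ and $\det\nabla^2\psi(0)\le-c$. The functions $\psi,\Theta^*$ and each of their derivatives are bounded uniformly in $R$.
\end{prop}

\begin{prf}

\step1 A shear flow. Let $L$ be large and $J=2e^2$. Let $\rho\ge0$ be smooth, with integral $1$ and support in $[1-1/L,1+1/L]$. Define $w_0$ by $w_0'''=J\rho$ and $w_0(x)=x$ near $0$. On $[0,3L]$ put
\[ w=\chi(x/L)\,w_0+(1-\chi(x/L))L^2 .\]
Extend $w$ and $\rho$ so that they are odd about $0$ and even about $3L$. Then $w>0$ on $(0,6L)$. On $[L,2L]$ we have $w\ge cL^2$ and $|w'''|\le C/L$. Hence $q:=-w'''/w$ is smooth, odd about $0$ and $3L$, and
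\begin{equation}\label{e:q}
q=-J\rho\,\big(1+O(L^{-1})\big)+O(L^{-3})\quad\text{on }[0,3L].
\end{equation}

Let $\bar\psi(x_1)=\int_{3L}^{x_1}w$. Since $w''$ vanishes near the zeros of $w$, we can write $-w''=\operatorname{sgn}(w)F_0(\bar\psi)$, where $F_0$ is even, smooth and compactly supported in the interior of the range of $\bar\psi$. Then $(\bar\psi,-w'')$ solves \eqref{e:steady} for every $R$, and $\operatorname{sgn}(w)F_0'(\bar\psi)=q$. Choose $F_1\ge0$, $F_1\not\equiv0$, of the same type, such that the restriction of $f_1=\operatorname{sgn}(w)F_1(\bar\psi)$ to $[0,3L]$ is supported in $(0,1/2)$.

For $k\in[3/4,5/4]$, we seek $\mu,\nu\in\R$ and a symmetric $\phi\in H^4_{\rm loc}$, $2\pi/k$-periodic in $x_2$, such that
\[ \psi=\bar\psi+\eps\phi,\qquad\Theta^*=\operatorname{sgn}(w)(F_0+\eps\mu F_1)(\psi)+\eps\nu\rho(x_1)\cos kx_2 \]
solve the first equation of \eqref{e:steady}. The second equation holds if $\nu=0$. Write
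\[ \phi=\sum_{m\ge0}\big(\phi_m^+(x_1)\cos mkx_2+\phi_m^-(x_1)\sin mkx_2\big), \]
where $\phi_m^+$ is even and $\phi_m^-$ is odd. Put $\langle f\rangle=\int_0^{3L}\rho f$, and impose
\begin{equation}\label{e:side}
\langle\phi_1^+\rangle=1,\qquad(\phi_0^+)'(3L)=0 .
\end{equation}
After division by $\eps$ and rescaling of $x_2$, the first equation of \eqref{e:steady} is given by a map into the symmetric $L^2$ functions which is smooth in $(\phi,\mu,\nu,k,\eps,R)$, also at $\eps=0$. At $\eps=R=0$ it is the linear equation
\begin{equation}\label{e:lin}
\Delta^2\phi+\p_1\big(q\phi+\mu f_1+\nu\rho\cos kx_2\big)=0 .
\end{equation}

\step2 The linear problem. Symmetric functions have mean zero, so $\Delta^2$ is an isomorphism between their $H^4$ and $L^2$ spaces. Thus \eqref{e:lin}--\eqref{e:side} is a Fredholm problem of index zero for $(\phi,\mu,\nu)$. We show that its kernel is trivial.

The mode $f=\phi_0^+$ satisfies $f'''+qf+\mu f_1=0$; the constant of integration vanishes by parity. Moreover $f=f'=f''=0$ at $3L$. So $f=0$ on $[1/2,3L]$, and $f'''=-\mu f_1$ on $[0,1/2]$. The condition $f'(0)=0$ forces $\mu=0$ and $f=0$.

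Let $f=\phi_m^\pm$ with $m\ge1$, and set $\xi=mk$ and $K(x)=xe^{-\xi|x|}$. The Green function of $(\p^2-\xi^2)^2$ on $\R$ has derivative $-K/(4\xi)$. So $f=\frac1{4\xi}K*(qf+\nu_f\rho)$, where $\nu_f=\nu$ for the mode $\phi_1^+$ and $\nu_f=0$ otherwise. By \eqref{e:q}, on $[0,3L]$,
\begin{align*}
f(x)&=\frac{\nu_f-J\langle f\rangle}{4\xi}\big[K(x-1)\mp K(x+1)\big]+O(L^{-1})\big(\|f\|_\infty+|\nu_f|\big),\\
\langle f\rangle&=\pm\frac{e^{-2\xi}}{2\xi}\big(J\langle f\rangle-\nu_f\big)+O(L^{-1})\big(\|f\|_\infty+|\nu_f|\big),
\end{align*}
uniformly in $\xi\ge3/4$. For large $L$, these relations force $f=0$ for the lower sign. They also force $f=0$ for the upper sign with $m\ge2$, since then $Je^{-2\xi}/(2\xi)<1/2$. For $f=\phi_1^+$ with $\langle f\rangle=0$, they force $\nu=0$ and $f=0$. The kernel is therefore trivial.

The same relations show that the solution of \eqref{e:lin}--\eqref{e:side} is $\phi=\phi_1^+(x_1)\cos kx_2$, $\mu=0$, with
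\[ \nu=2e^2-2ke^{2k}+O(L^{-1}),\qquad\phi_1^+(0)=e^k+O(L^{-1}). \]
Fix $L$ so large that $\phi_1^+(0)\ge1$ and that $\nu$ has opposite signs at $k=3/4$ and $k=5/4$.

\step3 By the implicit function theorem, the nonlinear problem has a solution for all small $(\eps,R)$ and all $k\in[3/4,5/4]$, continuous in these parameters. The sign change of $\nu$ persists, so $\nu=0$ for some $k$. For this $k$ we have a solution of \eqref{e:steady}. Elliptic regularity gives the uniform bounds, and $\nabla\psi(0)=0$ by symmetry. Since $\bar\psi''(0)=1$ and $H^4\subset C^2$,
\[ \det\nabla^2\psi(0)=-\eps k^2\phi_1^+(0)+o(\eps)\quad\text{as }(\eps,R)\to0 .\]
It remains to fix $\eps>0$ and $R_0$ small.
\end{prf}

\subsection{Proof of Theorem~\ref{t:ch}}

Let $n$ be a large multiple of $12L$, let $n^{-2}\le a\le1$, and put $R=a/n^3$. We rescale by
\[ \theta(x,t)=a\,\Theta(nx,at/n),\qquad u(x,t)=an^{-2}U(nx,at/n). \]
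With $\psi,\Theta^*$ from Proposition~\ref{p:steady}, we take $\Theta(0)=\Theta^*$ and $U(0)=\nabla^\perp(\chi(4x_2/n)\psi)$. Then
\begin{equation}\label{e:size}
\|Au_0\|_2+\|\theta_0\|_\infty\le Ca,\qquad\|\theta_0\|_{H^1}\le Can .
\end{equation}

By uniqueness, $(U,\Theta)$ remains $12L$-periodic in $x_1$ and mirror symmetric about $x_1=3L$. We work on $(\R/12L\mathbb Z)\times(-n,n)$. Let $\varphi$ be the stream function of $v=U-\nabla^\perp\psi$ which is odd about $x_1=3L$, and put $\zeta=\Delta\varphi$ and $\eta=\Theta-\Theta^*$. Then
\begin{align*}
R\,(\zeta_t+U\cdot\nabla\zeta+v\cdot\nabla\Delta\psi)-\Delta\zeta&=\p_1\eta,\\
\eta_t+U\cdot\nabla\eta+v\cdot\nabla\Theta^*&=0 .
\end{align*}
We have $|\eta|\le C$. Lemma~\ref{l:in} gives $R\|U\|_\infty=\|u\|_\infty/n\le C/n$ and $\|\varphi\|_{H^2}\le n^C$.

Let $\Lambda(x_2)=e^{-\gamma|x_2|}\chi(8x_2/n)$, so that $|\Lambda'|\le\gamma\Lambda+Ce^{-\gamma n/8}$. Let $\cE$ denote any quantity bounded by $n^Ce^{-\gamma n/8}$. Since $\varphi$ and $\zeta$ have zero horizontal mean,
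\[ \|\Lambda\varphi\|_2\le C\|\Lambda\p_1\varphi\|_2,\qquad\|\Lambda\zeta\|_2\le C\|\Lambda\p_1\zeta\|_2 .\]
These inequalities absorb the terms containing $\gamma\Lambda$ once $\gamma>0$ is fixed small enough, independently of $n$. Test $\Delta\varphi=\zeta$ with $\Lambda^2\varphi$, and the equation for $\zeta$ with $\Lambda^2\zeta$. For large $n$ we obtain
\[ \|\Lambda v\|_2^2\le C\|\Lambda\zeta\|_2^2+\cE,\qquad R\frac d{dt}\|\Lambda\zeta\|_2^2+c\|\Lambda\zeta\|_2^2\le C\|\Lambda\eta\|_2^2+\cE .\]
Testing the equation for $\eta$ with $\Lambda^2\eta$, and using $U=\nabla^\perp\psi+v$ and $|\eta|\le C$, gives
\[ \frac d{dt}\|\Lambda\eta\|_2^2\le C\|\Lambda\eta\|_2^2+C\|\Lambda\eta\|_2\|\Lambda v\|_2+\cE .\]
Both $\Lambda\eta$ and $\Lambda\zeta$ vanish at $t=0$. Adding the two differential inequalities and applying Gronwall's inequality, we get $\int_0^\tau\|\Lambda v\|_2^2\le e^{C(1+\tau)}\cE$. So there is $c_0>0$ such that this integral is at most $e^{-\gamma n/16}$ for $\tau\le c_0n$ and large $n$.

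By \eqref{e:I}, $\int_0^\tau\|v\|_{W^{2,3}(B_1)}\le n^C$. By interpolation, $\int_0^\tau\|v\|_{C^1(\bar B_1)}\to0$ as $n\to\infty$. Thus Lemma~\ref{l:saddle} applies, with $\mathcal K$ the closure of the family of fields $\nabla^\perp\psi$. It gives $x_*\in\Omega$ with
\begin{equation}\label{e:stretch}
|\nabla\Phi_T(x_*)|\ge ce^{cn}\qquad\text{whenever}\qquad\frac{c_0n^2}{2a}\le T\le\frac{c_0n^2}a .
\end{equation}

For (i), take $a=c_3\delta$ with a small constant $c_3$. Every large $T$ is covered by \eqref{e:stretch} with some $n$ comparable to $\sqrt T$. Apply Lemma~\ref{l:tracer} with $\|\phi\|_\infty\le\delta/2$ and $\|\nabla\phi\|_2=\|\nabla\theta_0\|_2$. Since $\|\nabla\theta_0^j\|_2\le2\|\nabla\phi\|_2$, (i) follows from \eqref{e:size} and \eqref{e:stretch}.

For (ii), take $a=c_3\delta/n$, so that $n$ is comparable to $T^{1/3}$. Apply Lemma~\ref{l:tracer} with $\|\phi\|_\infty\le\delta/4$ and $\|\nabla\phi\|_2=\delta/4$. \hfill$\Box$

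\begin{rmrk}
Theorems~\ref{t:up} and \ref{t:low} give \eqref{e:main}. In the channel, let $\alpha_*$ be the infimum of the exponents that can replace $3/4$ in \eqref{e:up2}. Theorems~\ref{t:up} and \ref{t:ch}(i) show that $1/2\le\alpha_*\le3/4$. We do not know the value of $\alpha_*$.
\end{rmrk}

\begin{thebibliography}{99}

\bibitem{AJ} M. S. Ayd{\i}n and P. C. Jayanti, {\em Fractional regularity, global persistence, and asymptotic properties of the Boussinesq equations on bounded domains}, arXiv:2403.12509.

\bibitem{AKZ} M. S. Ayd{\i}n, I. Kukavica and M. Ziane, {\em On asymptotic properties of the Boussinesq equations}, arXiv:2304.00481.

\bibitem{Den} S. Denisov, {\em Double exponential growth of the vorticity gradient for the two-dimensional Euler equation}, Proc. Amer. Math. Soc. {\bf 143} (2015), 1199--1210.

\bibitem{DWZZ} C. R. Doering, J. Wu, K. Zhao and X. Zheng, {\em Long time behavior of the two-dimensional Boussinesq equations without buoyancy diffusion}, Phys. D {\bf 376/377} (2018), 144--159.

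\bibitem{Galdi} G. P. Galdi, {\em An Introduction to the Mathematical Theory of the Navier--Stokes Equations}, 2nd ed., Springer, 2011.

\bibitem{GGHSY} F. Gancedo, R. Granero-Belinch\'on, Z. Hu, E. Salguero and Y. Yao, {\em Unstable interface dynamics for gravity Stokes flow}, arXiv:2601.18460.

\bibitem{GGS} F. Gazzola, H.-C. Grunau and G. Sweers, {\em Polyharmonic Boundary Value Problems}, Lecture Notes in Math. 1991, Springer, 2010.

\bibitem{He} L. He, {\em Smoothing estimates of 2d incompressible Navier--Stokes equations in bounded domains with applications}, J. Funct. Anal. {\bf 262} (2012), 3430--3464.

\bibitem{HKZ} W. Hu, I. Kukavica and M. Ziane, {\em On the regularity for the Boussinesq equations in a bounded domain}, J. Math. Phys. {\bf 54} (2013), 081507.

\bibitem{Ju} N. Ju, {\em Global regularity and long-time behavior of the solutions to the 2D Boussinesq equations without diffusivity in a bounded domain}, J. Math. Fluid Mech. {\bf 19} (2017), 105--121; arXiv:1508.06176.

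\bibitem{KPY} A. Kiselev, J. Park and Y. Yao, {\em Small scale formation for the 2-dimensional Boussinesq equation}, Anal. PDE {\bf 18} (2025), 171--198.

\bibitem{KMZ} I. Kukavica, D. Massatt and M. Ziane, {\em Asymptotic properties of the Boussinesq equations with Dirichlet boundary conditions}, arXiv:2109.14672.

\bibitem{KW} I. Kukavica and W. Wang, {\em Long time behavior of solutions to the 2D Boussinesq equations with zero diffusivity}, J. Dynam. Differential Equations {\bf 32} (2020), 2061--2077.

\bibitem{LZ} Z. Lin and C. Zeng, {\em Inviscid dynamical structures near Couette flow}, Arch. Ration. Mech. Anal. {\bf 200} (2011), 1075--1097.

\bibitem{SV} T. C. Sideris and L. Vega, {\em Stability in $L^1$ of circular vortex patches}, Proc. Amer. Math. Soc. {\bf 137} (2009), 4199--4202.

\bibitem{Yih} C.-S. Yih, {\em Instability due to viscosity stratification}, J. Fluid Mech. {\bf 27} (1967), 337--352.

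\end{thebibliography}
\end{document}
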